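\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmrk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\divS}{\operatorname{div}_\Sigma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Large nuclei and relativistic membranes]{Large nuclei in a quasi-linear Schr\"odinger model: global solutions, limiting speed and relativistic membranes}
\author{Claude}
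\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the time-dependent quasi-linear Schr\"odinger equation for nucleons, in any dimension $d\ge2$ and for any power. We construct global dissipative solutions for all data of finite energy and describe their motion when the mass is large. Although the equation is non-relativistic, a maximal speed appears in the limit, and the surface of the nucleus moves as a relativistic membrane enclosing a fixed volume. The convergence to the membrane is proved with a rate, for well-prepared data, as long as the membrane is smooth and satisfies a speed condition. This condition cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the time evolution generated by
\begin{equation}\label{eq}
i\partial_t\Phi=-\nabla\cdot\Big(\frac{\nabla\Phi}{1-|\Phi|^{2\alpha}}\Big)
+\alpha|\Phi|^{2\alpha-2}\frac{|\nabla\Phi|^2}{(1-|\Phi|^{2\alpha})^2}\Phi-|\Phi|^{2\alpha}\Phi
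\end{equation}
on $\R^d$, with $d\ge2$ and $\alpha>0$. The equation is obtained formally from the relativistic mean-field theory of the nucleus, in a non-relativistic regime \cite{ER12,KR}. Its Hamiltonian and its energy space are
\[
\mathcal E(\Phi)=\frac12\int\frac{|\nabla\Phi|^2}{1-|\Phi|^{2\alpha}}-\frac1{2\alpha+2}\int|\Phi|^{2\alpha+2},
\qquad
X=\Big\{\Phi\in H^1(\R^d,\mathbb C):\int\frac{|\nabla\Phi|^2}{(1-|\Phi|^{2\alpha})_+}<\infty\Big\},
\]
with the convention $0/0=0$. A function in $X$ satisfies $|\Phi|\le1$, and its gradient vanishes almost everywhere on $\{|\Phi|=1\}$. The value $1$ is the saturation density of nuclear matter.

The solitary waves $e^{i\omega t}\varphi_\omega$ are well understood. For $\alpha=1$ they were constructed by Esteban and Rota Nodari \cite{ER12,ER13}, and shown to be unique and non-degenerate by Lewin and Rota Nodari \cite{LR15}. Klein and Rota Nodari \cite{KR} treated the dimension one. Recently, Bahhi, Lampart and Rota Nodari \cite{BLR} proved for all $d\ge2$ and $\alpha>0$ that a positive profile exists exactly when
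\[
0<\omega<\omega^*:=\frac1{\alpha+1},
\]
and that it is unique and non-degenerate. Adapting \cite{LR20}, they also showed that, as $\omega\to\omega^*$, the mass $M(\omega)=\|\varphi_\omega\|_{L^2}^2$ diverges and $\varphi_\omega$ becomes a large saturated ball surrounded by a layer of bounded width.

Much less is known about the dynamics. Bahhi, Lampart, Klein and Rota Nodari \cite{BLKR} studied it numerically. They expect local well-posedness for regular non-trapping data, on the basis of \cite{KPV}, and orbital stability of $\varphi_\omega$ when $M'(\omega)>0$. For $d\ge2$ we know of no construction of global solutions for general large data, and of no description, even formal, of the motion of a large nucleus. Inside such a nucleus the leading coefficient of \eqref{eq} is exponentially large.

Our main goal is to find the law of this motion. We first need solutions that exist for long times. We work with \emph{dissipative solutions} (Definition \ref{def:sol}). They conserve the mass, their energy never exceeds its initial value, and they satisfy the equation in renormalized form, up to an error bounded by the loss of energy.

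\begin{thrm}[Global solutions]\label{thm1}
Let $d\ge2$ and $\alpha>0$.
\begin{itemize}
\item For every $\Phi_0\in X$, equation \eqref{eq} has a dissipative solution $\Phi$ on $[0,\infty)$ with initial value $\Phi_0$. In particular $|\Phi|<1$ almost everywhere and $\nabla\Phi/(1-|\Phi|^{2\alpha})\in L^2_{\rm loc}([0,\infty)\times\R^d)$.
\item Let $\alpha$ be an integer, and let $\Psi\in C([0,T],H^s)$, $s>\frac d2+5$, solve \eqref{eq} with $\sup|\Psi|<1$. Then every dissipative solution with initial value $\Psi(0)$ equals $\Psi$ on $[0,T]$.
\item Let $M'(\omega)>0$. For every $\eta>0$ there is $\delta>0$ such that, if $\Phi_0\in X$, $\|\Phi_0-\varphi_\omega\|_{L^2}\le\delta$ and $\mathcal E(\Phi_0)\le\mathcal E(\varphi_\omega)+\delta$, every dissipative solution with initial value $\Phi_0$ satisfies
\[
\sup_{t\ge0}\ \inf_{\theta\in\R,\,y\in\R^d}\|\Phi(t)-e^{i\theta}\varphi_\omega(\cdot-y)\|_{H^1}\le\eta .
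\]
\end{itemize}
\end{thrm}

To observe a nucleus of diameter $\eps^{-1}$ during a time of order $\eps^{-1}$, we write
\begin{equation}\label{scaling}
\Phi(t,x)=e^{i\omega^*t}\,\psi\big(2\eps\omega^*t,\ \eps\sqrt{\omega^*}\,x\big),
\qquad \rho=|\psi|^2,\qquad g=g(\rho)=1-\rho^\alpha .
\end{equation}
Then \eqref{eq} becomes
\begin{equation}\label{eqe}
2i\partial_t\psi=-\eps\nabla\cdot\Big(\frac{\nabla\psi}{g}\Big)-\eps\frac{g'}{g^2}|\nabla\psi|^2\psi+\frac1\eps(\rho g)'\psi .
\end{equation}
The densities of energy and momentum, and the total energy, are
\[
e=\eps\frac{|\nabla\psi|^2}{g}+\frac{\rho g}{\eps},\qquad P=2\Im(\bar\psi\nabla\psi),\qquad E_\eps(\psi)=\int e .
\]
Up to a positive factor, $E_\eps(\psi)$ equals $2\mathcal E(\Phi)+\omega^*\|\Phi\|_{L^2}^2$. Speed $1$ in the new variables corresponds to the speed $2/\sqrt{\alpha+1}$ in \eqref{eq}. Our second result says that, in the limit, matter cannot move faster than this, whatever the data.

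\begin{thrm}[Limiting speed]\label{thm2}
Let $\eps\to0$ and let $\psi_\eps$ be dissipative solutions of \eqref{eqe} with $\|\psi_\eps(0)\|_{L^2}+E_\eps(\psi_\eps(0))$ bounded. Along a subsequence, $\rho_\eps(t)\to\one_{\Omega_t}$ in $L^1_{\rm loc}(\R^d)$, locally uniformly in $t\ge0$. The sets $\Omega_t$ have finite perimeter, and there is a vector field $j$ with
\[
\partial_t\one_{\Omega_t}+\nabla\cdot j=0,\qquad |j|\le\one_{\Omega_t}.
\]
In particular, if $\Omega_0$ lies in a closed set $K$, then $\Omega_t\subset\{\operatorname{dist}(\cdot,K)\le t\}$ up to a null set.
\end{thrm}

We now describe how $\Omega_t$ moves. Consider a smooth family $(\Omega_t)_{0\le t\le T}$ of smooth bounded open sets with connected boundaries $\Sigma_t$. Let $n$ be the outer normal, $V$ the normal velocity, $H=\divS n$ the mean curvature, $\dd S$ the surface measure, and $\partial_t^\circ=\partial_t+Vn\cdot\nabla$.

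\begin{defi}\label{def:mem}
The family $(\Omega_t)$ is a \emph{membrane} if $|V|<1$ and, for some function $\lambda(t)$,
\begin{equation}\label{mem}
\partial_t^\circ(\gamma V)+\gamma H=\lambda(t)\ \text{ on }\Sigma_t,\qquad |\Omega_t|=|\Omega_0|,
\qquad\text{where }\gamma=\frac1{\sqrt{1-V^2}} .
\end{equation}
It is \emph{subluminal} if there is a divergence-free field $u\in C_c^\infty([0,T]\times\R^d,\R^d)$ with $|u|<1$, whose normal part and tangential part $u^\top$ satisfy
\begin{equation}\label{carrier}
u\cdot n=V,\qquad \divS(\gamma u^\top)=-\lambda V\qquad\text{on }\Sigma_t .
\end{equation}
\end{defi}

The left side of \eqref{mem} is the mean curvature of the hypersurface swept out by $\Sigma_t$ in Minkowski space. Thus \eqref{mem} describes a relativistic membrane, as introduced by Dirac \cite{Dirac}, driven by a uniform pressure $\lambda(t)$ that keeps the volume constant. The conditions \eqref{carrier} say that the flow of $u$ transports both the matter $\one_{\Omega_t}$ and the energy $\gamma\dd S$. A divergence-free field with these properties always exists, so the only restriction is $|u|<1$.

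Let $\|\mu\|_*$ denote the supremum of $|\int\eta\dd\mu|$ over smooth $\eta$ with $|\eta|,|\nabla\eta|\le1$. The following is our main result.

\begin{thrm}[Convergence to the relativistic membrane]\label{thm3}
Let $d\ge2$, $\alpha>0$, and let $(\Omega_t)_{0\le t\le T}$ be a subluminal membrane. There is a constant $C$ with the following property. Let $0<\eps<\frac12$, and let $\psi$ be any dissipative solution of \eqref{eqe} such that
\[
\kappa:=\|\rho(0)-\one_{\Omega_0}\|_{L^1}+\big\|P(0)-\gamma Vn\dd S|_{\Sigma_0}\big\|_*
+\Big|E_\eps(\psi(0))-\int_{\Sigma_0}\gamma\dd S\Big|+\eps|\log\eps|\le1 .
\]
Then, for all $t\in[0,T]$,
\begin{equation}\label{main}
\|\rho(t)-\one_{\Omega_t}\|_{L^1}+\big\|P(t)-\gamma Vn\dd S|_{\Sigma_t}\big\|_*+\big\|e(t)-\gamma\dd S|_{\Sigma_t}\big\|_*\le C\sqrt\kappa ,
\end{equation}
and $0\le E_\eps(\psi(0))-E_\eps(\psi(t))\le C\kappa$. Moreover, there are smooth initial data with $\sup|\psi(0)|<1$ and $\kappa\le C\eps|\log\eps|$.
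\end{thrm}

The theorem applies, for some positive time, to every smooth shape with connected boundary that starts at rest or with a small velocity. It applies for all times to a ball travelling at any speed less than $1$, provided the ball is flattened by the Lorentz factor (Proposition \ref{prop:mem}). For the ball at rest, \eqref{mem} reads $\lambda=(d-1)/R$. With $\omega=\omega^*(1-\eps\lambda)$ this gives the radius $(d-1)\sqrt{\omega^*}/(\omega^*-\omega)$ in the original variables, in agreement with \cite{BLR}.

The theorem is false if the word ``subluminal'' is deleted (Remark \ref{rem:neck}), but we do not claim that our condition is the weakest possible. We also leave open whether dissipative solutions are unique, or conserve the energy, when no regular solution exists. Theorems \ref{thm2} and \ref{thm3} hold for all of them.

Interfaces that move by Minkowskian mean curvature are known for semilinear \emph{wave} equations. They were found formally by Neu \cite{Neu}, and justified conditionally by Bellettini, Novaga and Orlandi \cite{BNO} and in full by Jerrard \cite{J}; see \cite{GJ} for non-zero curvature. In those works the equation itself is Lorentz invariant and has a finite speed of propagation. Equation \eqref{eq} has neither property. Here the relativistic structure comes from the inequality
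\begin{equation}\label{bogo}
e\ \ge\ 2|\psi||\nabla\psi|\ =\ \sqrt{|\nabla\rho|^2+|P|^2},
\end{equation}
a complex version of the Modica--Mortola bound \cite{Mo}, in which $|\nabla\rho|$ plays the role of a rest mass.

We prove Theorem \ref{thm3} with a relative energy, in the spirit of Jerrard and Smets \cite{JS}, Fischer and Hensel \cite{FH}, and Fischer, Laux and Simon \cite{FLS}. Three difficulties are specific to \eqref{eqe}. First, the energy does not control the mass flux inside the nucleus. We therefore replace the continuity equation by the equation for the entropy $\rho-\rho\log\rho$. Second, there is no viscosity to absorb errors that are linear in the width of the surface layer. They cancel because $u$ transports the energy. Third, this forces $u$ to have a tangential part, and the relative energy is positive only after a null Lagrangian has been added.

Our notion of solution is modelled on those used for the Euler equations \cite{Li,BDS,EL}. The uniqueness argument is close to that of Struwe \cite{St}, and the stability argument is that of Weinstein \cite{We} and of Grillakis, Shatah and Strauss \cite{GSS}.

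Section \ref{sec:global} contains the definition of dissipative solutions and the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec:speed}, and Theorem \ref{thm3} in Section \ref{sec:membrane}.

\section{Global existence, weak--strong uniqueness and stability}\label{sec:global}

\subsection{Balance laws}

Let $\langle f_1,f_2\rangle=\Re\int\bar f_1f_2$, and set
\[
Z=\eps\frac{\nabla\psi}{g},\qquad J=\Im(\bar\psi Z),\qquad \mathbb T=\frac{2\eps}{g}\Re(\nabla\bar\psi\otimes\nabla\psi).
\]
Equation \eqref{eqe} reads $4i\partial_t\psi=E_\eps'(\psi)$, where
\[
\tfrac12E_\eps'(\psi)=-\nabla\cdot Z+\tfrac1\eps\big(g-g'\,(|Z|^2-\rho)\big)\psi .
\]
A regular solution with $\sup|\psi|<1$ satisfies three identities. The first is
\begin{equation}\label{cont}
\partial_t\rho+\nabla\cdot J=0 .
\end{equation}
For the second, let $Y$ be a vector field. The operator $L_Y=Y\cdot\nabla+\frac12\nabla\cdot Y$ is skew-symmetric and $\int Y\cdot P=2\Im\int\bar\psi L_Y\psi$. Hence $\frac{\mathrm d}{\mathrm dt}\int Y\cdot P=\int\partial_tY\cdot P+\langle E_\eps',L_Y\psi\rangle$. For a real function $f$ we have
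\begin{align*}
\langle E_\eps',Y\cdot\nabla\psi\rangle&=\int\nabla Y:\mathbb T-e\,\nabla\cdot Y,\\
\langle E_\eps',\tfrac12f\psi\rangle&=\int f\Big(e-\frac{\rho g'}\eps(|Z|^2-\rho)\Big)+\Re(\bar\psi Z)\cdot\nabla f .
\end{align*}
Since $g'\le0$, this gives
\begin{equation}\label{mom}
\frac{\mathrm d}{\mathrm dt}\int Y\cdot P=\mathcal P(Y):=\int\partial_tY\cdot P+\nabla Y:\mathbb T
+\frac{\rho|g'|}{\eps}(|Z|^2-\rho)\,\nabla\cdot Y+\Re(\bar\psi Z)\cdot\nabla(\nabla\cdot Y).
\end{equation}
For the third, let $h$ be a real smooth function with compact support in the open unit disc of $\mathbb C$. If $\alpha$ is not an integer, we also require that $h$ vanish near $0$. We call such $h$ \emph{admissible}, and write $h'=\partial_1h+i\partial_2h$. For a real test function $\eta$,
\begin{equation}\label{ren}
\frac{\mathrm d}{\mathrm dt}\int\eta\,h(\psi)=\mathcal H(\eta,h):=\int\partial_t\eta\,h(\psi)+\tfrac14\langle E_\eps'(\psi),i\eta h'(\psi)\rangle .
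\end{equation}
The term $\nabla\cdot Z$ in the last bracket is understood to be integrated by parts. The integrand is then a polynomial of degree two in $\nabla\psi$, whose coefficients are smooth functions of $\psi$ supported in the open disc. The identities \eqref{ren} are the renormalized form of \eqref{eqe}.

\begin{defi}\label{def:sol}
Let $\psi\in C([0,\infty),L^2(\R^d))$ with $\psi(t)\in X$ for all $t$, and put
\[
\D(t)=E_\eps(\psi(0))-E_\eps(\psi(t)).
\]
We call $\psi$ a \emph{dissipative solution} of \eqref{eqe} if the following holds for all $t\ge0$.
\begin{enumerate}[label=\alph*)]
\item $\|\psi(t)\|_{L^2}=\|\psi(0)\|_{L^2}$ and $\D(t)\ge0$.
\item $\rho<1$ almost everywhere in space-time, $Z\in L^2_{\rm loc}([0,\infty)\times\R^d)$, and \eqref{cont} holds in the sense of distributions.
\item If $Y$ is smooth on $[0,t]\times\R^d$, bounded with all its derivatives, and $\nabla\cdot Y$ is non-negative with compact support, then
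\[
\Big[\int Y\cdot P\Big]_0^t\ge\int_0^t\mathcal P(Y)-(2d+6)\int_0^t\|\nabla Y\|_{L^\infty_x}\,\D .
\]
\item For every admissible $h$ there is $C_h$, independent of $t$, such that for all $\eta\in C_c^\infty([0,t]\times\R^d)$,
\[
\Big|\Big[\int\eta\,h(\psi)\Big]_0^t-\int_0^t\mathcal H(\eta,h)\Big|\le C_h\int_0^t\|\eta\|_{L^\infty_x}\,\D .
\]
\end{enumerate}
\end{defi}

The definition is invariant under the dilations that change $\eps$. Dissipative solutions of \eqref{eq} are defined through \eqref{scaling}. In the rest of this section we take $\eps=1$ and write $E=E_1$. The next three subsections prove the three parts of Theorem \ref{thm1}.

\subsection{Existence}

Let $\psi_0\in X$.

\emph{Step 1: a regularized problem.} Let $k=d+3$ and, for small $\delta>0$,
\[
g_\delta(\rho)=1-\Big(\frac{\rho+\delta}{1+\delta}\Big)^\alpha,\qquad W(\rho)=\frac{\rho^2}{(1-\rho)^{d+1}},
\]
\[
E^\delta(\psi)=\int\frac{|\nabla\psi|^2}{g_\delta}+\rho g_\delta+\delta W(\rho)+\delta|\nabla^k\psi|^2 .
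\]
The function $g_\delta$ is smooth on $[0,1]$ and $g_\delta\le g$. Moreover $g_\delta\to g$ and $\rho g_\delta'\to\rho g'$ uniformly, so that
\begin{equation}\label{gg}
g_\delta+\rho|g_\delta'|\ge c>0 .
\end{equation}
We have $E(\tau\psi_0)\to E(\psi_0)$ as $\tau\uparrow1$. Mollifying and cutting off $\tau\psi_0$, we obtain by a diagonal argument $\psi_0^\delta\in C_c^\infty$ with $|\psi_0^\delta|<1$, $\psi_0^\delta\to\psi_0$ in $H^1$ and $E^\delta(\psi_0^\delta)\to E(\psi_0)$.

Let $\Pi_N$ be the projection on frequencies of size at most $N$. The equation $4i\partial_t\psi=\Pi_N(E^\delta)'(\psi)$ is an ordinary differential equation on the open subset $\{\|\psi\|_{L^\infty}<1\}$ of $\Pi_NL^2$. We solve it with initial value $\Pi_N\psi_0^\delta$, for large $N$. The mass and $E^\delta$ are conserved, so the solution is bounded in $H^k$, and $\rho$ is uniformly Lipschitz. If $1-\rho$ takes a small value $\tau$ at some point, then $\int W(\rho)\ge c_\delta/\tau$. Hence $\rho$ stays away from $1$, uniformly in $t$ and $N$, and the solution is global.

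As $N\to\infty$, a subsequence converges in $C^2_{\rm loc}(\R^d)$, locally uniformly in time. The limit $\psi^\delta\in L^\infty_tH^k\cap W^{1,\infty}_tH^{-k}$ solves $4i\partial_t\psi^\delta=(E^\delta)'(\psi^\delta)$. It has constant mass, $\sup|\psi^\delta|<1$, and $E^\delta(\psi^\delta(t))\le E^\delta(\psi_0^\delta)$.

\emph{Step 2: balance laws.} We define $Z_\delta$, $J_\delta$, $\mathbb T_\delta$ with $g_\delta$ in place of $g$. Apart from $\delta(-\Delta)^k\psi^\delta$, all terms of $(E^\delta)'(\psi^\delta)$ are in $L^\infty_tL^2$. The computations leading to \eqref{cont}--\eqref{ren} are therefore justified by mollification in $x$. They produce additional terms, which we now estimate. By interpolation, $\delta\|\psi^\delta\|_{H^k}\|\psi^\delta\|_{H^{k-1}}=o(1)$ as $\delta\to0$, uniformly in time.
\begin{itemize}
\item In \eqref{cont}, tested with $\eta$, the new term comes from the commutator $\delta[(-\Delta)^k,\eta]$, which has order $2k-1$. It is $o(1)$.
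\item In \eqref{mom} the new terms are $\delta\int(\rho W'-W)\nabla\cdot Y\ge0$ and $2\delta\langle\nabla^k\psi^\delta,[\nabla^k,L_Y]\psi^\delta\rangle$. The second is bounded in modulus by $2k\|\nabla Y\|_{L^\infty_x}\,\delta\|\nabla^k\psi^\delta\|_{L^2}^2+o(1)$.
\item In \eqref{ren} the contribution of $W$ is $O(\delta)$. The other new term is $\frac\delta2\langle\nabla^k\psi^\delta,i\nabla^k(\eta h'(\psi^\delta))\rangle$. Since $|\psi^\delta|\le1$, Moser's inequality gives $\|\nabla^jh'(\psi^\delta)\|_{L^2}\le C_h\|\nabla^j\psi^\delta\|_{L^2}$ for $1\le j\le k$. So this term is bounded by $C_h\|\eta\|_{L^\infty_x}\,\delta\|\nabla^k\psi^\delta\|_{L^2}^2+o(1)$.
\end{itemize}

\emph{Step 3: an estimate of Morawetz type.} Let $\eta_1\in C_c^\infty(\R^d)$ equal $1$ on the unit ball. For $R\ge1$ put $\eta_R=\eta_1(\cdot/R)$ and $Y=\nabla\Delta^{-1}(\eta_R^2)$. Then $\nabla\cdot Y=\eta_R^2$, $|Y|\le CR$ and $|\nabla Y|\le C$. The momentum identity and the bounds on mass and energy give
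\[
\int_0^t\!\!\int\eta_R^2\,\rho^\delta|g_\delta'|\,|Z_\delta|^2\le C(R+t)+C\int_0^t\|\eta_RZ_\delta\|_{L^2}+o(1).
\]
We also have $\int g_\delta|Z_\delta|^2\le C$. With \eqref{gg} we obtain
\begin{equation}\label{mora}
\limsup_{\delta\to0}\int_0^t\!\!\int_{B_R}|Z_\delta|^2\le C(R+t).
\end{equation}

\emph{Step 4: compactness.} All the $\psi^\delta(t)$ lie in a set
\[
\mathcal K=\Big\{f\in X:\int|f|^2+\frac{|\nabla f|^2}{g(|f|^2)}\le C\Big\}.
\]
It is compact in $L^2_{\rm loc}$, by Rellich's theorem and lower semicontinuity. The continuous functionals $\int\eta|f|^2$ and $\int\eta\,h(f)$ separate the points of $\mathcal K$. Indeed, suppose that they agree on $f_1$ and $f_2$. Then $|f_1|=|f_2|$, and $f_1=f_2$ where $|f_1|<1$. Both gradients vanish almost everywhere on the remaining set. So $\nabla(f_1-f_2)=0$, and $f_1=f_2$.

By Steps 2 and 3, each of these functionals is equicontinuous in time along $\psi^\delta$ as $\delta\to0$. Since $\mathcal K$ is compact, $\psi^\delta$ is itself equicontinuous with values in $L^2_{\rm loc}$. A subsequence therefore converges in $L^2_{\rm loc}$ to some $\psi(t)\in\mathcal K$, locally uniformly in time. By lower semicontinuity, $\D\ge0$.

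Let $\ell_\delta=\int_0^{\rho^\delta}\mathrm dr/g_\delta(r)$, so that $|\nabla\ell_\delta|\le2|Z_\delta|$. By the bound on the mass, $\rho^\delta\le\frac12$ on at least half of every large ball. The Poincar\'e inequality and \eqref{mora} then bound $\ell_\delta$ in $L^2_{\rm loc}$ in space-time. Since $\int_0^1\mathrm dr/g=\infty$, Fatou's lemma gives $\rho<1$ almost everywhere. It follows that $Z_\delta\rightharpoonup Z$ in $L^2_{\rm loc}$, and b) holds.

Testing \eqref{cont} with $\eta_R$ and using \eqref{mora}, we find $|[\int\eta_R\rho]_0^t|\le CR^{-1}\sqrt{t(R+t)}$. Letting $R\to\infty$ proves a). Consequently $\psi\in C([0,\infty),L^2)$, and $\psi^\delta(t)\to\psi(t)$ in $L^2$ for every $t$.

\emph{Step 5: the quadratic terms.} For almost every $t$, $G_\delta=\nabla\psi^\delta/\sqrt{g_\delta}$ converges weakly in $L^2$ to $G=\nabla\psi/\sqrt g$. The energy inequality gives
\begin{equation}\label{defect}
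\limsup_{\delta\to0}\Big(\|G_\delta(t)-G(t)\|_{L^2}^2+\delta\|\nabla^k\psi^\delta(t)\|_{L^2}^2\Big)\le\D(t).
\end{equation}
The term $\nabla Y:\mathbb T_\delta$ and the quadratic term of \eqref{ren} have the form $q_\delta(G_\delta)$. Here the quadratic forms $q_\delta$ converge locally in measure to a limit $q$, and are bounded by $2\|\nabla Y\|_{L^\infty_x}$ and $C_h\|\eta\|_{L^\infty_x}$ respectively. Thus
\[
\int q_\delta(G_\delta)=\int q(G)+\int q_\delta(G_\delta-G)+o(1).
\]
The space-time integral of $\rho^\delta|g_\delta'||Z_\delta|^2\,\nabla\cdot Y$ is lower semicontinuous, because $\nabla\cdot Y\ge0$. All other terms are at most linear in $\nabla\psi^\delta$ or $Z_\delta$, and converge. Now c) and d) follow from Step 2, \eqref{defect} and Fatou's lemma. \qed

\subsection{Weak--strong uniqueness}

We still write $\Psi$ for the regular solution in the variables \eqref{scaling}. It conserves mass and energy. Let $\psi$ be a dissipative solution with the same initial value, and put
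\[
\phi=\psi-\Psi,\qquad y=\|\phi\|_{H^1}^2+\D .
\]
Fix $r\in(\sup|\Psi|^2,1)$ and $\theta\in C_c^\infty([0,1))$ with $0\le\theta\le1$ and $\theta=1$ on $[0,r]$. Let $h(\psi)=\theta(|\psi|^2)\psi$. Then $|h(\psi)-\psi|\le C|\phi|^2$.

Since $\alpha$ is an integer, $\Re h$ and $\Im h$ are admissible. We apply d) to them, with the real and imaginary parts of $\eta\in C^1([0,T],H^1\cap W^{1,\infty})$ as test functions. This is allowed by approximation. We subtract the same identity for $\Psi$, and expand the integrand to first order at $(\Psi,\nabla\Psi)$. The remainder is bounded by $C(|\phi|^2+|\nabla\phi|^2)$, and $h$ is the identity near the range of $\Psi$. Therefore
\[
\langle h(\psi)-\Psi,\eta\rangle(t)=\int_0^t\big\langle\phi,\ \partial_t\eta+\tfrac14E''(\Psi)(i\eta)\big\rangle+O\Big(\int_0^ty\Big).
\]
The first integrand vanishes for $\eta=E'(\Psi)=4i\partial_t\Psi$. It also vanishes for $\eta=\Psi$, because gauge invariance gives $E''(\Psi)(i\Psi)=iE'(\Psi)=-4\partial_t\Psi$. With the second choice, conservation of mass gives
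\[
\tfrac12\|\phi\|_{L^2}^2\le\int|\psi|^2+|\Psi|^2-2\theta(\rho)\Re(\bar\psi\Psi)=-2\langle h(\psi)-\Psi,\Psi\rangle\le C\int_0^ty .
\]
With the first choice we then get $|\langle\phi,E'(\Psi)\rangle|\le C\int_0^ty$.

Finally, bound $1/g$ from below by a smooth function on $[0,1]$ that is at least $1$ and equals $1/g$ on $[0,r]$. Expanding the resulting functional at $\Psi$, we find
\[
-\D=E(\psi)-E(\Psi)\ge\langle\phi,E'(\Psi)\rangle+\tfrac12\|\nabla\phi\|_{L^2}^2-C\|\phi\|_{L^2}^2 .
\]
Hence $y(t)\le C\int_0^ty$, and $y=0$. \qed

\subsection{Orbital stability}

We use the change of unknown of \cite[Section 2]{BLR}. Let $\Lambda:[0,t^*]\to[0,1]$ be the inverse of $r\mapsto\int_0^r(1-w^{2\alpha})^{-1/2}\dd w$, and let $F_\omega=\frac{1}{2\alpha+2}\Lambda^{2\alpha+2}-\frac\omega2\Lambda^2$. The following is proved there. The function $U_\omega=\Lambda^{-1}(\varphi_\omega)$ is the unique positive radial $H^1$ solution of $-\Delta U=F_\omega'(U)$, and $\sup U_\omega<t^*$. It is $C^1$ in $\omega$ with values in $H^2$. The kernel of $\mathcal L=-\Delta-F_\omega''(U_\omega)$ is spanned by the $\partial_jU_\omega$.

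By uniqueness, $U_\omega$ is the solution constructed in \cite{BL,BGK}. Up to a dilation, that solution minimizes $\int|\nabla U|^2$ among non-zero functions with a prescribed value of $\int F_\omega(U)$. So $\mathcal L$ has at most one negative eigenvalue.

Extend $\Lambda^2$ and $\Lambda^{2\alpha+2}$ to even $C^2$ functions with bounded and uniformly continuous second derivatives. Then
\[
\mathcal S(U)=\int\tfrac12|\nabla U|^2-F_\omega(U),\qquad\mathcal M(U)=\int\Lambda^2(U)
\]
are $C^2$ on $H^1$. With $\Gamma=(\Lambda\Lambda')(U_\omega)$ we have $\mathcal L\partial_\omega U_\omega=-\Gamma$ and $\langle\mathcal L\partial_\omega U_\omega,\partial_\omega U_\omega\rangle=-\frac12M'(\omega)<0$. Hence $\mathcal L$ is coercive on the orthogonal complement of $\Gamma$ and the $\partial_jU_\omega$. As in \cite{We,GSS}, it follows that for large $K$
\begin{equation}\label{coer}
\mathcal S(U)-\mathcal S(U_\omega)+K\big(\mathcal M(U)-M(\omega)\big)^2\ge c\inf_y\|U-U_\omega(\cdot-y)\|_{H^1}^2
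\end{equation}
in an $H^1$ neighbourhood of the translates of $U_\omega$.

Let $\Phi$ be as in the statement, and let $U=\Lambda^{-1}(|\Phi(t)|)\in H^1$. We have $\mathcal M(U)=\|\Phi_0\|_{L^2}^2$, $\mathcal S(U)=\mathcal E(|\Phi|)+\frac\omega2\mathcal M(U)$ and $\mathcal E(|\Phi|)\le\mathcal E(\Phi)\le\mathcal E(\Phi_0)$. So the left side of \eqref{coer} is at most $C\delta$.

The function $a(t)=\inf_y\||\Phi(t)|-\varphi_\omega(\cdot-y)\|_{L^2}$ is continuous. Suppose that $a(t)\le a_0$, a small constant. Since $\sup\varphi_\omega<1$, after a translation we have $\|U-U_\omega\|_{L^2}\le Ca_0$. Since $F_\omega''$ is bounded,
\[
\tfrac12\|\nabla(U-U_\omega)\|_{L^2}^2\le\mathcal S(U)-\mathcal S(U_\omega)+C\|U-U_\omega\|_{L^2}^2\le C(\delta+a_0^2).
\]
Thus \eqref{coer} applies, and gives $a(t)\le\inf_y\|U-U_\omega(\cdot-y)\|_{H^1}\le C\sqrt\delta$. By continuity this holds for all $t$ if $\delta$ is small.

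It remains to recover the phase. Take $\delta_n\to0$, corresponding solutions and arbitrary times. After translations we obtain functions $\Phi_n$ with $|\Phi_n|\to\varphi_\omega$ in $H^1$ and $\mathcal E(|\Phi_n|)\to\mathcal E(\varphi_\omega)$. Then
\[
0\le\int|\nabla\Phi_n|^2-\big|\nabla|\Phi_n|\big|^2\le2\big(\mathcal E(\Phi_n)-\mathcal E(|\Phi_n|)\big)\to0 .
\]
Any weak limit $\Phi_\infty$ satisfies $|\Phi_\infty|=\varphi_\omega>0$ and $\|\nabla\Phi_\infty\|_{L^2}\le\|\nabla\varphi_\omega\|_{L^2}$. So it has constant phase, and the convergence is strong in $H^1$. This completes the proof of Theorem \ref{thm1}. \qed

\section{The limit $\eps\to0$ for general data, proof of Theorem \ref{thm2}}\label{sec:speed}

Let $\eta\in C_c^\infty([0,\infty)\times\R^d)$ be real. We apply Definition \ref{def:sol}\,c) with $Y=\nabla\Delta^{-1}(\eta^2)$. The integrals of $|P|$ and $|\mathbb T|$, and $\D$, are bounded by a multiple of the initial energy. Since $\rho|g'|=\alpha\rho^\alpha$, we get
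\[
\iint\eta^2\rho_\eps^\alpha\,(|Z_\eps|^2-\rho_\eps)\le C_\eta\,\eps\,\big(1+\|\eta Z_\eps\|_{L^2_{t,x}}\big).
\]
Moreover $\int(1-\rho_\eps^\alpha)|Z_\eps|^2\le\eps E_\eps(\psi_\eps)$. Adding the two bounds, we see that $\eta Z_\eps$ is bounded in $L^2$, and that
\begin{equation}\label{speed}
\iint\eta^2|J_\eps|^2\le\iint\eta^2|Z_\eps|^2\le\iint\eta^2\rho_\eps+C_\eta\,\eps .
\end{equation}
By \eqref{bogo}, $\rho_\eps(t)$ is bounded in $BV(\R^d)$. By \eqref{cont} and \eqref{speed}, $\rho_\eps$ is equicontinuous in time with values in $H^{-1}_{\rm loc}$. So a subsequence converges in $L^1_{\rm loc}$, locally uniformly in time, and $J_\eps\rightharpoonup j$ in $L^2_{\rm loc}$. Since $\int\rho_\eps g(\rho_\eps)\le C\eps$, the limit is the indicator function of a set $\Omega_t$ of finite perimeter. The continuity equation passes to the limit, and \eqref{speed} gives $|j|^2\le\one_{\Omega_t}$.

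Finally, let $x_0\notin K$. Let $f\ge0$ be smooth and non-increasing, with $f(r)=0$ for $r\ge\operatorname{dist}(x_0,K)$. Because $|j|\le\one_{\Omega_t}$, the function $t\mapsto\int_{\Omega_t}f(|x-x_0|+t)\dd x$ is non-increasing. It vanishes at $t=0$, hence for all $t$. This gives the last assertion. \qed

\begin{rmrk}\label{rem:neck}
Suppose that the limit $(\Omega_t)$ is a smooth family and that $\{x_1=0\}$ is transversal to $\Sigma_0$. The bound on $j$ implies
\[
\Big|\int_{\Sigma_0\cap\{x_1<0\}}V\dd S\Big|\le\mathcal H^{d-1}(\Omega_0\cap\{x_1=0\}).
\]
This fails for a dumbbell with a sufficiently thin neck, one end of which expands while the other contracts. By Proposition \ref{prop:mem}\,a) and Lemma \ref{lem:data} below, such a state generates a smooth membrane, and there are initial data with $\kappa\to0$. The corresponding solutions do not converge to this membrane on any time interval.
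\end{rmrk}

\section{The limit $\eps\to0$ for well-prepared data, proof of Theorem \ref{thm3}}\label{sec:membrane}

\subsection{Change of variables}

For $\psi\in X$ we define a weight $m$ and real vector fields $A$, $B$ by
\[
m=\frac{\rho g}{\eps},\qquad z=A+iB=\frac{\eps\nabla\psi}{g\,\psi}\quad\text{on }\{0<\rho<1\}.
\]
We set $z=0$ on the remaining set, where $\nabla\psi=0$ almost everywhere. Then
\begin{equation}\label{dict}
e=m(1+|z|^2),\qquad\nabla\rho=2mA,\qquad P=2mB,\qquad\mathbb T=2m(A\otimes A+B\otimes B),\qquad J=\rho B .
\end{equation}
For a constant $V\in(-1,1)$ and $\gamma=(1-V^2)^{-1/2}$, let
\[
\Psi_V(y)=\big(1+e^{2\alpha y/\gamma}\big)^{-\frac{1-i\gamma V}{2\alpha}} .
\]
This function solves $\Psi_V'=(-\gamma^{-1}+iV)\,g(|\Psi_V|^2)\,\Psi_V$. It follows that, for a unit vector $n$, the planar front $\Psi_V((x\cdot n-Vt)/\eps)$ solves \eqref{eqe}. For this front $z$ is the constant unit vector $(-\gamma^{-1}+iV)n$, and equality holds in \eqref{bogo}.

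\begin{lem}\label{lem:data}
For every membrane there are smooth initial data with $\sup|\psi(0)|<1$ and $\kappa\le C\eps|\log\eps|$.
\end{lem}

\begin{proof}
Let $\tilde s$ be a smooth function, negative in $\Omega_0$ and positive outside $\overline{\Omega_0}$, equal to the signed distance near $\Sigma_0$ and to $|x|$ for large $|x|$. Extend $V(0)$ to a smooth function with compact support and $|V|<1$, constant along the normals near $\Sigma_0$. Put $\psi(0,x)=\Psi_{V(x)}(\tilde s(x)/\eps)$. Since $|\partial_V\log\Psi_V(y)|\le Cg\,(1+|y|)$, we have
\[
z=(-\gamma^{-1}+iV)\nabla\tilde s+O(\eps+|\tilde s|),\qquad \eps m+|\rho-\one_{\Omega_0}|\le Ce^{-c|\tilde s|/\eps}.
\]
Near $\Sigma_0$ we have $2m=-\gamma\,\partial_n\rho$. So the integral of $2m$ across the layer is $\gamma$, up to an exponentially small error. By \eqref{dict}, the first three terms of $\kappa$ are $O(\eps)$.
\end{proof}

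\subsection{Properties of membranes}

Given a membrane, let $s(t,x)$ be the signed distance to $\Sigma_t$, negative in $\Omega_t$. It is smooth on $\mathcal U=\{|s|<2r_0\}$ for some $r_0>0$, and there we put $n=\nabla s$. Fix a smooth, odd, non-decreasing function $\bar\vartheta$ with $\bar\vartheta'(0)>0$ and $\bar\vartheta=1$ on $[r_0,\infty)$. Set
\[
\vartheta=\bar\vartheta(s),\qquad\zeta=1-\vartheta^2,\qquad\chi=\one_{\Omega_t}.
\]
The cut-off $\zeta$ is supported in $\{|s|\le r_0\}$, and $\zeta=1$, $\nabla\zeta=0$ on $\Sigma_t$.

For a field $u$ with $u\cdot n=V$ on $\Sigma_t$, the derivative $D_t=\partial_t+u\cdot\nabla$ is tangent to the moving surface. By \eqref{mem}, $\partial_t^\circ\gamma=V\partial_t^\circ(\gamma V)=V(\lambda-\gamma H)$. Also $\divS u=VH+\divS u^\top$. So the second condition in \eqref{carrier} is equivalent to
\begin{equation}\label{transport}
D_t\gamma+\gamma\divS u=0\qquad\text{on }\Sigma_t .
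\end{equation}

The next proposition provides examples. It is not used in the proof of \eqref{main}.

\begin{prop}\label{prop:mem}
\begin{enumerate}[label=\alph*)]
\item Let $\Omega_0$ be smooth and bounded, with connected boundary. Let $V_0\in C^\infty(\Sigma_0)$ satisfy $|V_0|<1$ and $\int_{\Sigma_0}V_0\dd S=0$. For some $T>0$ there is a membrane with these data.
\item If $\|V_0\|_{C^1}$ is smaller than a constant depending on $\Omega_0$, this membrane is subluminal for small $T$. A membrane that is close enough in $C^\infty$ to a subluminal one is subluminal.
\item For $|v|<1$ and $R>0$, the sets $\big\{\frac{(x_1-vt)^2}{1-v^2}+x_2^2+\dots+x_d^2<R^2\big\}$ form a subluminal membrane on every interval $[0,T]$.
\end{enumerate}
\end{prop}

\begin{proof}
a) We have $\frac{\mathrm d^2}{\mathrm dt^2}|\Omega_t|=\int_{\Sigma_t}(\partial_t^\circ V+V^2H)\dd S$ and $\partial_t^\circ(\gamma V)=\gamma^3\partial_t^\circ V$. So the volume constraint is equivalent to
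\[
\lambda\int_{\Sigma_t}\gamma^{-3}\dd S=\int_{\Sigma_t}(1-2V^2)H\dd S .
\]
Write $\Sigma_t$ as the normal graph of a function $f(t)$ over $\Sigma_0$. Then \eqref{mem} is a quasi-linear wave equation on $\Sigma_0$, whose principal part is given by the induced Lorentzian metric. The number $\lambda$ is a smooth function of $(f,\partial_tf)\in C^2\times C^0$, and so enters as a term of lower order. The usual iteration in Sobolev spaces of high order gives a smooth local solution.

b) Let $f_1$ and $f_2$ be smooth functions on $\Sigma_t$ with zero mean. We construct a divergence-free $u$ with $u\cdot n=f_1$ and $\divS(\gamma u^\top)=f_2$. Let $\tau_0=\nabla_\Sigma\Delta_\Sigma^{-1}f_1$, and let $\tau_1$ be a tangent field. Extend both constantly along the normals, and put
\[
\tau=\zeta(\tau_0+s\tau_1),\qquad u_j=\sum_l\partial_l(n_j\tau^l-n_l\tau^j),
\]
where $\tau^j$ are the components of $\tau$. Then $\nabla\cdot u=0$, and $u=f_1n+(\tau_0\cdot\nabla)n-H\tau_0-\tau_1$ on $\Sigma_t$. We choose $\tau_1$ so that $u^\top=\gamma^{-1}\nabla_\Sigma\Delta_\Sigma^{-1}f_2$. Schauder estimates give $|u|\le C(\|f_1\|_{C^1}+\|f_2\|_{C^1})$, with $C$ depending on $\Sigma_t$, $\zeta$ and $\|\gamma^{-1}\|_{C^1}$.

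The choice $f_1=V$, $f_2=-\lambda V$ proves the first claim. For the second, we take the field of the unperturbed membrane and correct it by this construction, applied to its errors in \eqref{carrier}.

c) The swept hypersurface is the image of $\R\times\partial B_R$ under a Lorentz boost. So \eqref{mem} holds with $\lambda=(d-1)/R$. The constant field $\mathbf v=ve_1$ satisfies $\mathbf v\cdot n=V$ and \eqref{transport}. We take
\[
u_j=\frac1{d-1}\sum_l\partial_l\big(\eta\,(\mathbf v_jx_l-\mathbf v_lx_j)\big)=\eta\,\mathbf v_j+O(|x||\nabla\eta|).
\]
Here $0\le\eta\le1$ is a logarithmic cut-off, equal to $1$ on a large ball, with $|x||\nabla\eta|$ small.
\end{proof}

From now on we fix a subluminal membrane and its field $u$. Constants may depend on them, on $d$ and on $\alpha$. We extend $V$ and $\gamma$ to $\mathcal U$ by setting $V=u\cdot n$. Let $S$ be the symmetric part of $\nabla u$, and for $N\in\R^d\setminus\{0\}$ let
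\[
\sigma(N)=\sqrt{|N|^2-(u\cdot N)^2},\qquad
\dot\sigma(N)=-\frac{S(N,N)+(u\cdot N)(\partial_tu\cdot N)}{\sigma(N)} .
\]
These functions also depend on $(t,x)$. They are smooth because $\sup|u|<1$. They are positively homogeneous of degree one in $N$, and we extend them by $0$ at $N=0$. Define
\begin{equation}\label{fields}
\xi=\zeta\,\nabla_N\sigma(n)=\zeta\gamma\,(n-Vu),\qquad\beta=\zeta\,\nabla_N\dot\sigma(n),\qquad p=\nabla\cdot\xi-\vartheta-\lambda .
\end{equation}
On $\Sigma_t$ we have $\xi\cdot n=\sigma(n)=\gamma^{-1}$ and $\beta\cdot n=\dot\sigma(n)$.

\begin{lem}\label{lem:geo}
We have $\frac{\mathrm d}{\mathrm dt}\int_{\Sigma_t}\gamma^{-1}\dd S=\int\chi\,\nabla\cdot\beta$. Moreover, on $\Sigma_t$,
\begin{gather}
\nabla\cdot\beta-D_tp=\lambda'(t),\label{geo1}\\
S(n,n)+\gamma^{-1}Vp=0,\qquad\partial_tu\cdot n+2VS(n,n)+\gamma^{-1}p=0 .\label{geo2}
\end{gather}
\end{lem}

\begin{proof}
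If $D_tf=0$, then $N=\nabla f$ satisfies $D_tN_j=-\sum_l(\partial_ju_l)N_l$. Hence, where $N\ne0$,
\begin{equation}\label{DN}
D_t|N|^2=-2S(N,N),\qquad D_t(u\cdot N)=\partial_tu\cdot N,\qquad D_t[\sigma(N)]=\dot\sigma(N).
\end{equation}
Take $f(0)=\vartheta(0)$, so that $\Sigma_t=\{f=0\}$ and $\nabla f\neq0$ near $\Sigma_t$. We have $\int_{\Sigma_t}\sigma(n)\dd S=\int\sigma(\nabla f)\,\delta_0(f)\dd x$, and $\nabla\cdot u=0$. The time derivative is therefore $\int_{\Sigma_t}\dot\sigma(n)\dd S$, which proves the first claim.

Next, let $D_t\eta=0$, with $\eta$ supported near $\Sigma_t$. We apply the last identity of \eqref{DN} to $f+\tau\eta$, differentiate at $\tau=0$ and integrate in $x$. This gives
\[
\frac{\mathrm d}{\mathrm dt}\int\nabla_N\sigma(\nabla f)\cdot\nabla\eta=\int\nabla_N\dot\sigma(\nabla f)\cdot\nabla\eta .
\]
At a given time $\eta$ is arbitrary, so $D_t\,\nabla\cdot[\nabla_N\sigma(\nabla f)]=\nabla\cdot[\nabla_N\dot\sigma(\nabla f)]$ near $\Sigma_t$.

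On $\Sigma_t$, both divergences are unchanged if $f$ is replaced by $s$. Indeed, by homogeneity $\nabla_N^2\sigma(n)\,n=\nabla_N^2\dot\sigma(n)\,n=0$. So the only second derivatives of $f$ that occur are the tangential ones, divided by $|\nabla f|$, and these form the second fundamental form. Thus $D_t\nabla\cdot\xi=\nabla\cdot\beta$ on $\Sigma_t$. Since $D_t\vartheta=0$ there, \eqref{geo1} follows.

Finally, $\nabla\gamma=\gamma^3V\nabla V$ and $\nabla(\gamma V)=\gamma^3\nabla V$. On $\Sigma_t$ this gives
\[
\nabla\cdot\xi=\gamma H+\partial_n\gamma-u\cdot\nabla(\gamma V)=\gamma H-\gamma^3u^\top\cdot\nabla V .
\]
By \eqref{mem}, $p=-\gamma^3D_tV$. By \eqref{transport} and $\nabla\cdot u=0$, $S(n,n)=-\divS u=\gamma^2VD_tV$. This proves the first identity of \eqref{geo2}. Writing $V=u\cdot N/|N|$ and using \eqref{DN}, we get $D_tV=\partial_tu\cdot n+VS(n,n)$. Therefore
\[
\partial_tu\cdot n+2VS(n,n)=(1+\gamma^2V^2)D_tV=\gamma^2D_tV=-\gamma^{-1}p .\qedhere
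\]
\end{proof}

\subsection{Properties of the solutions}

Let $\psi$ be as in Theorem \ref{thm3}. Since $\kappa\le1$, its mass and energy are bounded by a constant. We write $L=|\log\eps|$. The first lemma expresses that $gB$ is locally a gradient.

\begin{lem}\label{lem:null}
If $\eta\in C^1(\R^d)$ is supported in a compact set $K$, then at every time
\[
\Big|\int\eta\,m\,(A_jB_l-A_lB_j)\Big|\le C_K\|\nabla\eta\|_{L^\infty}\,\eps L .
\]
\end{lem}

\begin{proof}
Let $\ell(0)=0$, with $\ell'\in C_c^\infty((0,1))$ and $0\le\ell'\le1/g$. The form $\ell(|w|^2)\,\mathrm d\arg w$ is smooth on $\mathbb C$. Its pull-back by $\psi$ is $\eps^{-1}\ell g\,B\cdot\mathrm dx$. Since $\psi\in H^1\cap L^\infty$, this pull-back commutes with the exterior derivative, as one sees by mollifying $\psi$. Using $\nabla\rho=2mA$, we obtain
\[
2\int\eta\,\ell'g\,m\,(A_jB_l-A_lB_j)=-\int\ell g\,(B_l\partial_j\eta-B_j\partial_l\eta).
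\]
As $g$ is comparable to $1-\rho$, we have $\ell\le C\rho(1+|\log g|)$. So the right side is bounded by
\[
C\eps\|\nabla\eta\|_{L^\infty}\Big(\int m|B|^2\Big)^{1/2}\Big(\int_Km(1+|\log g|)^2\Big)^{1/2}.
\]
The last integrand is at most $CL^2m$ where $g\ge\eps^2$, and at most $C$ elsewhere. We conclude by letting $\ell'g\to1$ on $(0,1)$.
\end{proof}

The second lemma expresses $\partial_t\rho$ through a quantity that the energy controls.

\begin{lem}\label{lem:mass}
For the function $p$ of \eqref{fields} and $t\le T$,
\[
\Big[\int p\rho\Big]_0^t=\int_0^t\!\!\int\Big(\rho\,\partial_tp-\frac{\rho}{\rho+\eps^2}\,2m\,p\,A\cdot B\Big)+O(\eps L).
\]
\end{lem}

\begin{proof}
Let $b(\rho)=\int_0^\rho\log\frac{1+\eps^2}{r+\eps^2}\dd r$. Locally we have $\rho\in L^2_tH^1$ and $\partial_t\rho=-\nabla\cdot J\in L^2_tH^{-1}$. So the chain rule applies, and gives
\begin{equation}\label{entropy}
\partial_tb(\rho)+\nabla\cdot(b'(\rho)J)=b''(\rho)\,J\cdot\nabla\rho=-\frac{\rho}{\rho+\eps^2}\,2mA\cdot B .
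\end{equation}
The function $b'$ is convex and $b'(1)=0$, so $0\le b'\le CL(1-\rho)$. Hence $|b'J|\le C\eps L\,m|B|$.

The function $b(\rho)-b(1)\rho$ is $CL$-Lipschitz and vanishes at $0$ and $1$. Also $b(1)=1-\eps^2\log(1+\eps^{-2})$. Hence $|b(\rho)-\rho|\le C\eps L(m+\rho)$.

Thus $b'J$ and $b(\rho)-\rho$ are $O(\eps L)$ in $L^1(\R^d)$, uniformly in time. The right side of \eqref{entropy} is bounded by $e$. We may therefore test \eqref{entropy} with $p$, which is bounded with bounded derivatives, and the claim follows.
\end{proof}

\subsection{The relative energy}

In this subsection $z=A+iB$ is a free variable in $\mathbb C^d$. On $\mathcal U$, let
\[
z_0=A_0+iB_0=(-\gamma^{-1}+iV)\,n
\]
be its value for the planar front. For a vector field $y$ on $\mathcal U$, define the antisymmetric form
\[
\mathcal W_y(A,B)=\gamma\big((n\cdot A)(y\cdot B)-(y\cdot A)(n\cdot B)\big).
\]
By Lemma \ref{lem:null}, for smooth $y$ the solution satisfies
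\begin{equation}\label{null}
\int\zeta\,m\,\mathcal W_y(A,B)=O(\eps L),
\end{equation}
uniformly in time. The density of the relative energy will be $mQ$, where
\[
Q=1+|z|^2+2\xi\cdot A-2u\cdot B-2\zeta\,\mathcal W_u(A,B).
\]

\begin{lem}\label{lem:Q}
There is $c>0$ such that $Q\ge c\big(\zeta|z-z_0|^2+\vartheta^2(1+|z|^2)\big)$.
\end{lem}

\begin{proof}
On $\mathcal U$ let $w=u-Vn$, $A'=A-A_0$ and $B'=B-B_0$. Then
\begin{align*}
|z-z_0|^2&=1+|z|^2+2\gamma^{-1}n\cdot A-2Vn\cdot B,\\
\mathcal W_u(A',B')&=\mathcal W_u(A,B)+w\cdot B+\gamma V\,w\cdot A .
\end{align*}
We have $\gamma^{-1}n-\gamma Vw=\gamma(n-Vu)$ and $\zeta+\vartheta^2=1$. Therefore
\[
Q=\zeta\big(|z-z_0|^2-2\mathcal W_u(A',B')\big)+\vartheta^2\big(1+|z|^2-2u\cdot B\big).
\]
Now $\mathcal W_u=\mathcal W_w$ and $w\perp n$, so $2|\mathcal W_u(A',B')|\le\gamma|w|\,|z-z_0|^2$. Finally
\[
\gamma^2|w|^2=\frac{|u|^2-V^2}{1-V^2}\le|u|^2,
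\]
and the claim holds with $c=1-\sup|u|$.
\end{proof}

The time derivative of the relative energy will contain the polynomial
\[
q=-\partial_tu\cdot B-S(A,A)-S(B,B)+p\,A\cdot B .
\]
The next lemma is the main cancellation. Up to an error of size $Q$, it reduces $q$ to two terms that can be integrated by parts.

\begin{lem}\label{lem:q}
With $y=\partial_tu+2VSn+\gamma^{-1}pn$, we have for all $(t,x)$ and $z$
\[
\big|q-(pu-\beta)\cdot A-\zeta\,\mathcal W_y(A,B)\big|\le CQ .
\]
\end{lem}

\begin{proof}
For $(t,x)$ in the support of $\zeta$, let
\[
\mathcal R(z)=q-\dot\sigma(-A)-p\,u\cdot A-\mathcal W_y(A,B).
\]
This function is smooth near $z_0$, because $|A_0|\ge c$, and it grows at most quadratically.

For a unit vector $\nu$ let $z_\nu=(-\sigma(\nu)+i\,u\cdot\nu)\nu$, so that $z_n=z_0$. We have $\sigma(\nu)^2+(u\cdot\nu)^2=1$, and $\mathcal W_y$ vanishes on parallel vectors. The definition of $\dot\sigma$ then gives
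\begin{equation}\label{vanish}
\mathcal R(z_\nu)=0\qquad\text{for all }\nu .
\end{equation}
We claim that $\nabla_{A,B}\mathcal R(z_0)=0$ when $x\in\Sigma_t$.

First, at $z_0$ we have $\nabla_Bq=-y$ and $\nabla_B\mathcal W_y=-y+(y\cdot n)n$. So $\nabla_B\mathcal R(z_0)=-(y\cdot n)n$, which vanishes by the second identity of \eqref{geo2}.

Second, for $\tau>0$, $\mathcal R(\tau z_0)$ is the sum of a multiple of $\tau$ and a multiple of $\tau^2$, and it vanishes at $\tau=1$. Reading off the coefficient of $\tau^2$, we find
\[
\mathcal R(\tau z_0)=(\tau-\tau^2)\big(S(n,n)+\gamma^{-1}Vp\big).
\]
This vanishes by the first identity of \eqref{geo2}. Hence $n\cdot\nabla_A\mathcal R(z_0)=0$.

Third, differentiating \eqref{vanish} at $\nu=n$ now shows that the tangential part of $\nabla_A\mathcal R(z_0)$ vanishes as well. This proves the claim.

On the whole support of $\zeta$ we thus have $\mathcal R(z_0)=0$ and $|\nabla_{A,B}\mathcal R(z_0)|\le C|\vartheta|$. Hence $|\mathcal R(z)|\le C(|z-z_0|^2+\vartheta^2)$. By homogeneity and Taylor's formula at $A_0$, we also have
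\[
|\dot\sigma(-A)+\nabla_N\dot\sigma(n)\cdot A|\le C|A-A_0|^2 .
\]
The expression in the statement equals
\[
\zeta\,\mathcal R(z)+\zeta\big(\dot\sigma(-A)+\nabla_N\dot\sigma(n)\cdot A\big)+\vartheta^2(q-p\,u\cdot A),
\]
and Lemma \ref{lem:Q} bounds each of the three terms by $CQ$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

The existence of suitable initial data is Lemma \ref{lem:data}. To prove the estimates, we define
\begin{align*}
\mathcal F(t)&=\int mQ+\int|\vartheta|\,|\rho-\chi|+\D(t),\\
\mathcal G(t)&=E_\eps(\psi(0))-\int u\cdot P-\int_{\Sigma_t}\gamma^{-1}\dd S-\int p\,(\rho-\chi).
\end{align*}
The three terms of $\mathcal F$ are non-negative and bounded. Since $0\le\rho\le1$, we have $|\vartheta||\rho-\chi|=\vartheta(\rho-\chi)$. By conservation of mass and volume, $|\int(\rho-\chi)|\le\kappa$ at all times.

\emph{Step 1: comparison of $\mathcal F$ and $\mathcal G$.} By \eqref{dict} and \eqref{null},
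\[
\int mQ=E_\eps(\psi(t))+\int\xi\cdot\nabla\rho-\int u\cdot P+O(\eps L).
\]
By \eqref{fields} and the divergence theorem,
\[
-\int p\,(\rho-\chi)=\int\xi\cdot\nabla\rho+\int_{\Sigma_t}\gamma^{-1}\dd S+\int(\vartheta+\lambda)(\rho-\chi).
\]
Hence $\mathcal G=\mathcal F+O(\kappa)$. Moreover, the definition of $\kappa$ gives
\[
\mathcal G(0)=\int_{\Sigma_0}(\gamma-\gamma V^2-\gamma^{-1})\dd S+O(\kappa)=O(\kappa).
\]

\emph{Step 2: evolution of $\mathcal G$.} We apply Definition \ref{def:sol}\,c) with $Y=u$. Since $\nabla\cdot u=0$, \eqref{dict} gives
\[
-\Big[\int u\cdot P\Big]_0^t\le\int_0^t\!\!\int2m\big(-\partial_tu\cdot B-S(A,A)-S(B,B)\big)+C\int_0^t\D .
\]
For $\int p\rho$ we use Lemma \ref{lem:mass}. By Lemma \ref{lem:Q}, $|z|^2\le C(Q+\zeta)$. Also $m\le\rho/\eps$. So replacing the factor $\rho/(\rho+\eps^2)$ by $1$ costs at most
\[
C\int m|z|^2\frac{\eps^2}{\rho+\eps^2}\le C\int mQ+C\eps\int\zeta\le C(\mathcal F+\eps).
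\]
For the remaining terms we use Lemma \ref{lem:geo} and $\frac{\mathrm d}{\mathrm dt}\int p\chi=\int\chi D_tp$. Altogether,
\begin{equation}\label{evol}
\mathcal G(t)-\mathcal G(0)\le\int_0^tI+C\int_0^t\mathcal F+C\kappa,\qquad
I=\int2mq-\rho\,\partial_tp-\chi\,(\nabla\cdot\beta-D_tp).
\end{equation}
By Lemma \ref{lem:q}, \eqref{null} and $2mA=\nabla\rho$,
\[
\int2mq=\int(pu-\beta)\cdot\nabla\rho+O(\mathcal F+\kappa)=\int(\nabla\cdot\beta-u\cdot\nabla p)\,\rho+O(\mathcal F+\kappa).
\]
Therefore
\[
I=\int(\nabla\cdot\beta-D_tp)(\rho-\chi)+O(\mathcal F+\kappa).
\]
By \eqref{geo1}, $|\nabla\cdot\beta-D_tp-\lambda'|\le C|\vartheta|$ everywhere. So $|I|\le C(\mathcal F+\kappa)$. Step 1 and \eqref{evol} now give $\mathcal F(t)\le C\kappa+C\int_0^t\mathcal F$, and Gronwall's lemma yields
\[
\sup_{0\le t\le T}\mathcal F(t)\le C\kappa .
\]
In particular $\D\le C\kappa$.

\emph{Step 3: conclusion.} The set $\{|\vartheta|<\frac12\sqrt\kappa\}$ has measure at most $C\sqrt\kappa$. Hence
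\[
\|\rho-\chi\|_{L^1}\le C\sqrt\kappa+2\kappa^{-1/2}\mathcal F\le C\sqrt\kappa .
\]
The expressions $1+|z|^2+2\gamma\,n\cdot A$ and $B+\gamma V(n\cdot A)n$ vanish at $z_0$. By \eqref{dict} and Lemma \ref{lem:Q},
\[
\int|e+\zeta\gamma\,\partial_n\rho|+|P+\zeta\gamma Vn\,\partial_n\rho|\le C\int m\,(\sqrt Q+Q)\le C\sqrt\kappa .
\]
Finally, if $f$ is smooth with $|f|+|\nabla f|\le C$ on the support of $\zeta$, then
\[
-\int f\zeta\,\partial_n\rho=\int\rho\,\nabla\cdot(f\zeta n)=\int_{\Sigma_t}f\dd S+O(\|\rho-\chi\|_{L^1}).
\]
We take $f=\eta\gamma$ and $f=\eta\gamma Vn_j$, with $|\eta|,|\nabla\eta|\le1$, and obtain \eqref{main}. \qed

\section*{Tool and computational resource disclosure}

This paper was written by a large language model. The proofs use no numerical computation.

\end{document}
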